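# The matrix spin drift-diffusion model: stability for every relaxation time, variable magnetization, and non-uniqueness under bias

Claude

*Autonomous unpublished manuscript*

**Abstract.** Holzinger and Jüngel proved exponential convergence for the matrix spin drift-diffusion–Poisson system under three restrictions: small spin-flip time, constant magnetization, and small bias. We remove the first restriction. We obtain convergence in $L^\infty$, a bias threshold and a rate independent of the initial data, and the exact decay rate of the transverse spin. For variable magnetization we prove local exponential stability for arbitrary measurable fields, and large-data global existence and convergence in four parameter regimes. Finally, we show that the third restriction cannot be dropped: the unipolar drift-diffusion system in a ball can have several steady states, even with smooth positive doping.

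## 1. Introduction

### 1.1 The model

Let $\Omega\subset\mathbb R^3$ be a bounded $C^{1,1}$ domain. The model of Possanner and Negulescu [10] for a Hermitian $2\times2$ density matrix $N$ is

$$\partial_tN=\operatorname{div}\big(DP^{-1/2}(\nabla N+N\nabla V)P^{-1/2}\big)-\mathrm i\gamma[N,\mu\cdot\sigma]+\tfrac1\tau\big(\tfrac12\operatorname{tr}(N)\sigma_0-N\big),$$

coupled to $-\lambda^2\Delta V=\operatorname{tr}N-g$, with $N=\frac12n_D\sigma_0$ and $V=V_D$ on $\partial\Omega$. Here $\sigma_0$ is the identity, $\sigma$ is the vector of Pauli matrices, and $P=\sigma_0+p\,\mu\cdot\sigma$.

Throughout, $\lambda,D>0$, $0\le p<1$, $\gamma\in\mathbb R$ and $\tau\in(0,\infty]$. The magnetization $\mu=\mu(x)$ is a measurable unit vector field. The doping $g\in L^\infty(\Omega)$ may change sign. We assume $n_D>0$ on $\partial\Omega$ and $n_D,V_D\in W^{2,q}(\Omega)$ for some $q>3$; without loss of generality $q\le6$.

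Write $N=\frac12(u_0\sigma_0+\vec u\cdot\sigma)$ and $u=(u_0,\vec u)\in\mathbb R^4$. Put $e_0=(1,0)$ and $e_\pm=(1,\pm\mu)$. The system becomes

$$\partial_tu=\operatorname{div}\big(A(\nabla u+u\nabla V)\big)+Bu,\qquad-\lambda^2\Delta V=u_0-g,\qquad (u,V)|_{\partial\Omega}=(n_De_0,V_D).\tag{1}$$

The symmetric matrix $A(x)$ has eigenvalue $D_\pm=D/(1\pm p)$ on $e_\pm$, and eigenvalue $D_\perp=D/\sqrt{1-p^2}$ on their orthogonal complement. Moreover $Bu=(0,\,2\gamma\,\vec u\times\mu-\vec u/\tau)$. The spin-up and spin-down densities and the transverse spin are

$$n_\pm=\tfrac12e_\pm\cdot u,\qquad u_\perp=\vec u-(\vec u\cdot\mu)\mu .$$

A *solution* on $[0,T]$ is a weak solution with $\partial_tu\in L^2(0,T;H^{-1})$ and

$$u-n_De_0\in Y_T:=C([0,T];L^2)\cap L^2(0,T;H^1_0).$$

An initial datum $u^0\in L^2$ is *admissible* if $n^0_\pm\ge0$. A *spinless steady state* is a solution $n_\infty>0$, $V_\infty$ in $W^{2,q}$ of

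$$\operatorname{div}(\nabla n_\infty+n_\infty\nabla V_\infty)=0,\qquad-\lambda^2\Delta V_\infty=n_\infty-g,\qquad(n_\infty,V_\infty)|_{\partial\Omega}=(n_D,V_D).\tag{2}$$

The *bias* is

$$\beta=\operatorname{osc}_{\partial\Omega}(\log n_D+V_D).$$

Adding a constant to $V_D$, we assume $\min_{\partial\Omega}(\log n_D+V_D)=0$.

### 1.2 Previous results

For constant $\mu$, Jüngel, Negulescu and Shpartko [6] proved global existence using the variables $n_\pm,u_\perp$. The best large-time result I know of is due to Holzinger and Jüngel [5, Theorem 1]. They assume that $\mu$ is constant, that $g\ge0$, that $n^0_\pm$ are bounded and bounded away from zero, and that $\|\log n_D+V_D\|_{W^{2,q}}$ is small. They prove that $n_\pm\to n_\infty/2$ exponentially in $L^2$. The full matrix converges if, in addition,

$$\tau\le 2\lambda^2\sqrt{1-p^2}\,/\,(D\|g\|_\infty).$$

They remark that this condition seems purely technical, and that constant $\mu$ is crucial for their analysis. In their proof, the bias threshold and the rate depend on the bounds of the initial data.

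For variable $\mu$, Zamponi [11] treated a modified model with saturated drift velocity. He proved decay when the saturation velocity and the equilibrium density are small, and left the unsaturated system (1) open.

For related models, global stability is known for Nernst–Planck–Stokes states with weak currents or small boundary data [2, 8]. For a two-dimensional memristor model, exponential convergence is known under a bias threshold that depends on the initial energy [7]. Multiple steady states are known for models with several carrier species, numerically [9] and rigorously [1]. I know of no earlier example for the one-species system (2).

### 1.3 New results

Fix $L\ge1$ and $L'$ such that

$$\|g\|_\infty\le L,\quad\|\log n_D\|_{L^\infty(\partial\Omega)}\le L,\quad L^{-1}\le D_\pm\le L,\quad\|n_D\|_{W^{2,q}}+\|V_D\|_{W^{2,q}}\le L'.$$

Unless stated otherwise, constants depend only on $\Omega,\lambda,L,q,L'$. In particular, **they do not depend on $\tau$, $\gamma$, $\mu$ or the initial data**. A constant is *basic* if it depends only on $\Omega,\lambda,L$.

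**Theorem 1 (every relaxation time).** *Let $\mu$ be constant. Every admissible $u^0$ generates a unique global solution.*

*(a) For every bias, $0\le n_\pm(t)\le e^L+L\lambda^2/t$ for $t>0$, and there are $c,C>0$ with*
$$\|u_\perp(t)\|_\infty\le Ce^{-(1/\tau+c)t}\|u^0_\perp\|_2\qquad(t\ge1).$$

*(b) There are basic constants $\delta,\kappa>0$ such that, if $\beta\le\delta$, then (2) has exactly one solution, and for $t\ge1$*
$$\|n_\pm(t)-\tfrac12n_\infty\|_\infty+\|V(t)-V_\infty\|_{W^{1,\infty}}\le Ce^{-\kappa t},$$
$$\|u_\perp(t)\|_\infty\le Ce^{-(1/\tau+D_\perp\Lambda)t}\|u^0_\perp\|_2,\qquad \Lambda=\min_{0\ne\zeta\in H^1_0}\frac{\int e^{-V_\infty}|\nabla\zeta|^2}{\int e^{-V_\infty}\zeta^2}.$$
*The last exponent is optimal.*

Thus $N(t)\to\frac12n_\infty\sigma_0$ exponentially in $L^\infty$, even without spin-flip relaxation ($\tau=\infty$).

**Theorem 2 (variable magnetization).** *There are $\delta_1\in(0,\delta]$ and $r_0,\kappa_1,C>0$ with the following properties. Let $\beta\le\delta_1$. For all $\mu,\tau,\gamma$, system (1) has a stationary solution $u_s$ with $\|u_s-n_\infty e_0\|_2\le C\sqrt\beta$, and:*

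*(i) If $\|u^0-n_\infty e_0\|_2\le r_0$, the solution is global and*
$$\|u(t)-u_s\|_2\le Ce^{-\kappa_1t}\|u^0-u_s\|_2 .$$

*(ii) For every $R>0$ there are $\varepsilon,C_R>0$ such that every admissible $u^0$ with $\|u^0\|_2\le R$ generates a global solution with $\|u(t)-u_s\|_2\le C_Re^{-\kappa_1t}$, in each of the following cases:*

- *(a) $\mu$ is any measurable field, $\gamma$ is arbitrary, and $\tau\le\varepsilon$;*
- *(b) $\mu$ is any Lipschitz field, $\tau$ is arbitrary, and $|\gamma|\ge1/\varepsilon$;*
- *(c) $\tau$ is arbitrary, $|\gamma|\le R$, and $\|\mu-\mu_*\|_2\le\varepsilon$ for a constant unit vector $\mu_*$;*
- *(d) $\mu,\tau,\gamma$ are arbitrary and $p\le\varepsilon$.*

*The number $\varepsilon$ may depend on $R,\Omega,\lambda,D,g,n_D,V_D$, on $p$ in (a)–(c), and on $\mu$ in (a) and (b).*

Case (a) extends the regime of [5] to every measurable magnetization, and case (b) is the regime of a strong exchange field. The bias threshold $\delta_1$ does not depend on $R$. Large data with variable $\mu$ outside these four regimes remain open.

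**Theorem 3 (a bias restriction is necessary).** *Let $\Omega$ be a ball and $\lambda>0$. There are $g>0$, $n_D>0$ and $V_D$ in $C^\infty(\overline\Omega)$, with $\beta\le\log13$, for which (2) has at least two smooth solutions.*

For constant $\mu$, each of them gives a stationary solution of (1) for all $D,p,\gamma,\tau$. Hence, without a bias restriction, there need not be a steady state attracting all the initial data allowed in [5].

We use standard elliptic regularity, Lions' theorem for linear parabolic systems, the Aubin–Lions lemma, the singular Gronwall lemma, and Leray–Schauder degree theory [3]. We write $G=(-\Delta)^{-1}$ for the Dirichlet Green operator of $\Omega$.

## 2. Preliminaries

**Lemma 4.** *Problem (2) has a solution with $\|n_\infty\|_{W^{2,q}}+\|V_\infty\|_{W^{2,q}}\le C$. Let $j=\nabla n_\infty+n_\infty\nabla V_\infty$. If $\beta\le1$, then $|V_\infty|$ and $|\log n_\infty|$ are bounded by basic constants, and*

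$$\|\zeta j\|_2\le C\beta\|\nabla\zeta\|_2\quad(\zeta\in H_0^1),\qquad\|j\|_2^2+\|j\|_3^3\le C\beta.\tag{3}$$

*The first constant in (3) is basic.*

*Proof.* Given $V\in C(\overline\Omega)$, solve $\operatorname{div}(e^{-V}\nabla\rho)=0$ with $\rho=n_De^{V_D}$ on $\partial\Omega$. Then $1\le\rho\le e^\beta$. Define $\widetilde V,\underline V,\overline V$, all with boundary values $V_D$, by

$$-\lambda^2\Delta\widetilde V=\rho e^{-V}-g,\qquad-\lambda^2\Delta\underline V=-g,\qquad-\lambda^2\Delta\overline V=e^{\beta-\underline V}-g.$$

The map $V\mapsto\widetilde V$ is continuous and compact, and it preserves the set $\{\underline V\le V\le\overline V\}$. Schauder's theorem gives a fixed point $V_\infty$. Put $n_\infty=\rho e^{-V_\infty}$.

If $\beta\le1$, then $|V_D|\le L+1$ on $\partial\Omega$, which gives the basic bounds. Elliptic regularity, first for $V_\infty$ and then for $\Delta\rho=\nabla V_\infty\cdot\nabla\rho$, gives the $W^{2,q}$ bounds. In particular $\|j\|_\infty\le C$.

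We have $j=e^{-V_\infty}\nabla\rho$ and $\operatorname{div}j=0$. Testing with $(\rho-1)\zeta^2$ gives

$$\int e^{-V_\infty}\zeta^2|\nabla\rho|^2\le4(e^\beta-1)^2\int e^{-V_\infty}|\nabla\zeta|^2.$$

Finally, $\int e^{V_\infty}|j|^2=\int_{\partial\Omega}(\rho-1)j\cdot\nu\le C\beta$, and $\|j\|_3^3\le\|j\|_\infty\|j\|_2^2$. ∎

Fix this steady state. We write

$$v=u-n_\infty e_0,\qquad W=V-V_\infty=W[v]:=\lambda^{-2}Gv_0.$$

Elliptic regularity gives $\|\nabla W\|_6\le C\|v_0\|_2$ and $\|\nabla W\|_\infty\le C\|v_0\|_6$.

**Lemma 5.** *For every $u^0\in L^2$, system (1) has a unique local solution. Its existence time $T$ can be bounded below, and $\|v\|_{Y_T}$ above, in terms of $\|u^0\|_2$, uniformly in $\mu,\tau,\gamma$.*

*Proof.* Since $Be_0=0$, the system reads

$$\partial_tv-\operatorname{div}(A\nabla v)-Bv=\operatorname{div}F,\qquad F=A\big(e_0j+v\nabla V_\infty+n_\infty e_0\nabla W+v\nabla W\big).$$

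Since $B\xi\cdot\xi\le0$, the linear problem with given $F$ satisfies $\|v\|_{Y_T}\le C(\|v(0)\|_2+\|F\|_{L^2L^2})$, with $C$ independent of $B$.

The affine part of $F$ has norm at most $CT^{1/2}(1+\|v\|_{Y_T})$. The embedding $Y_T\subset L^4(0,T;L^3)$ gives

$$\|v\nabla W[\tilde v]\|_{L^2L^2}\le CT^{1/4}\|v\|_{Y_T}\|\tilde v\|_{Y_T}.$$

The contraction principle gives existence. The same estimates on short intervals give uniqueness. ∎

**Lemma 6.** *Let $A_0\ge L^{-1}$ be a constant symmetric matrix, and $B_0$ a constant matrix with $B_0\xi\cdot\xi\le0$. Suppose that $w\in Y_{1/2}$ solves $\partial_tw=A_0\Delta w+B_0w+F$, with $\|F(t)\|_2\le C_0\|w(t)\|_{H^1}$. Then $\|w(\frac12)\|_\infty\le C(\Omega,L,C_0)\|w(0)\|_2$.*

*Proof.* On the eigenspace of $-\Delta$ with eigenvalue $\nu$, the semigroup $S(t)$ of $A_0\Delta+B_0$ acts as $e^{t(B_0-\nu A_0)}$. This matrix has norm at most $e^{-t\nu/L}$. Hence $\|(-\Delta)^\alpha S(t)\|_{L^2\to L^2}\le Ct^{-\alpha}$.

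Duhamel's formula with $\alpha=\frac12$ and the singular Gronwall lemma give $\|w(t)\|_{H^1}\le Ct^{-1/2}\|w(0)\|_2$. Duhamel's formula with $\alpha=\frac78$ then bounds $w(\frac12)$ in $H^{7/4}\subset L^\infty$. ∎

## 3. Two-component systems

Let $d_\pm\in[L^{-1},L]$ be constants and let $0\le k\in L^\infty(\Omega)$. Consider

$$\partial_tn_\pm=d_\pm\operatorname{div}(\nabla n_\pm+n_\pm\nabla V)\mp k(x)(n_+-n_-),\qquad-\lambda^2\Delta V=n_++n_--g,\tag{4}$$

with $n_\pm=n_D/2$ and $V=V_D$ on $\partial\Omega$. Solutions are taken in the same class as for (1).

**Proposition 7.** *Let $n=(n_+,n_-)$ solve (4) on $[0,T]$ with $n_\pm(0)\ge0$. Then*

$$0\le n_\pm(t)\le e^L+L\lambda^2/t,\qquad\|n(t)\|_2\le C(1+\|n(0)\|_2).\tag{5}$$

*There are $\delta,\kappa>0$ such that, if $\beta\le\delta$,*

$$\|n_\pm(t)-\tfrac12n_\infty\|_2\le Ce^{-\kappa t}\qquad(\tfrac12\le t\le T).\tag{6}$$

*All these constants are basic. In particular they do not depend on $k$ or $T$.*

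The upper bound refines the truncation argument of [6]; bounds that forget the initial data also appear in [2]. For (6) we use the relative free energy, as in [4, 5], but we need no positive lower bound on $n_\pm$.

*Proof.* **Step 1: bounds.** Whenever we test the two equations with the same nondecreasing function of $n_\pm$ and add them, the terms containing $k$ have a favourable sign. We discard these terms.

Since $\nabla V\in L^2(0,T;L^\infty)$, testing with $\min(n_\pm,0)$ and using Gronwall's lemma gives $n_\pm\ge0$.

Put $M=e^L$. Let $m(t)\ge M$ be smooth for $t>0$, and test with $w_\pm=(n_\pm-m)^+$. By the Poisson equation,

$$\int n_\pm\nabla V\cdot\nabla w_\pm=\lambda^{-2}\int(n_++n_--g)\big(\tfrac12w_\pm^2+mw_\pm\big)\ge\lambda^{-2}(m-M)^2\int w_\pm.$$

Therefore

$$\frac12\frac d{dt}\sum_\pm\|w_\pm\|_2^2\le-\Big(m'+\frac{(m-M)^2}{L\lambda^2}\Big)\sum_\pm\int w_\pm .$$

The choice $m=M$ gives the $L^2$ bound. For $m=M+L\lambda^2/t$ the right side also vanishes. In that case $\|w_\pm(t)\|_2\to0$ as $t\to0$, because $n\in C([0,T];L^2)$ and $m(t)\to\infty$. Hence $w_\pm=0$, which proves (5).

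**Step 2: coercivity.** Let $\beta\le1$ and $t\ge\frac12$. Put

$$f_\pm=2n_\pm/n_\infty,\qquad y_\pm=f_\pm e^W-1\in H^1_0.$$

By (5) and Lemma 4, $f_\pm$ and $|W|$ are bounded by basic constants. The Poisson equation reads

$$-\lambda^2\Delta W+n_\infty(1-e^{-W})=\tfrac12n_\infty e^{-W}(y_++y_-).$$

Test it with $W$, and use $W(1-e^{-W})\ge0$ and Poincaré's inequality. Together with $\nabla f_\pm=e^{-W}\nabla y_\pm-f_\pm\nabla W$, this gives

$$\|\nabla W\|_2+\|\nabla f_\pm\|_2\le C\|\nabla y\|_2,\qquad y=(y_+,y_-).\tag{7}$$

Define

$$H=\sum_\pm\int\frac{n_\infty}2(f_\pm\log f_\pm-f_\pm+1)+\frac{\lambda^2}2\|\nabla W\|_2^2.$$

On bounded subsets of $[0,\infty)$, the function $f\log f-f+1$ is comparable to $(f-1)^2$. Since $f_\pm-1\in H^1_0$, we obtain

$$c\sum_\pm\|n_\pm-\tfrac12n_\infty\|_2^2\le H\le C\|\nabla y\|_2^2,\qquad H(\tfrac12)\le C.\tag{8}$$

**Step 3: dissipation.** We drop the subscript $\pm$. With $X=\nabla f+f\nabla W=e^{-W}\nabla y$, the flux is

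$$\nabla n+n\nabla V=\tfrac12(n_\infty X+fj).$$

Test (4) with $\theta_\epsilon(f)+W$, where $\theta_\epsilon(f)=\log\frac{f+\epsilon}{1+\epsilon}$, and add the two equations. The time derivatives give $H_\epsilon'$, where $H_\epsilon$ is $H$ with $f\log f-f+1$ replaced by $\int_1^f\theta_\epsilon$. Clearly $H_\epsilon\to H$ as $\epsilon\to0$.

For the first part of the flux,

$$X\cdot\nabla(\theta_\epsilon(f)+W)=\frac{|X|^2}{f+\epsilon}+\frac\epsilon{f+\epsilon}X\cdot\nabla W.$$

The first term is at least $c|\nabla y|^2$. The integral of the second tends to zero by dominated convergence, since $X=0$ almost everywhere on $\{f=0\}$.

For the second part, $\operatorname{div}j=0$ gives

$$\int fj\cdot\nabla\theta_\epsilon(f)=0,\qquad\int fj\cdot\nabla W=-\int Wj\cdot\nabla f.$$

By (3) and (7), the last integral is at most $C\beta\|\nabla y\|_2^2$ in absolute value. Letting $\epsilon\to0$, we find

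$$H(t)+(c-C\beta)\int_s^t\|\nabla y\|_2^2\le H(s)\qquad(\tfrac12\le s\le t\le T).$$

Take $\delta=\min\{1,c/(2C)\}$. Then (8) yields $H(t)\le Ce^{-2\kappa t}$, and (6) follows. ∎

## 4. Proof of Theorem 1

For constant $\mu$, the pair $n_\pm$ solves (4) with $d_\pm=D_\pm$ and $k=1/(2\tau)$. The function $w=e^{t/\tau}u_\perp$ solves

$$\partial_tw=D_\perp\operatorname{div}(\nabla w+w\nabla V)+2\gamma\,w\times\mu,\qquad w|_{\partial\Omega}=0.\tag{9}$$

Testing with $w$ and using $u_0\ge0$ gives

$$\frac12\frac d{dt}\|w\|_2^2+D_\perp\|\nabla w\|_2^2=-\frac{D_\perp}{2\lambda^2}\int(u_0-g)|w|^2\le C\|w\|_2^2.\tag{10}$$

By (5), (10) and Lemma 5, the solution is global. For $t\ge\frac12$, (5) also gives $\|\nabla V\|_\infty+\|\Delta V\|_\infty\le C$. Lemma 6 therefore applies to (9), and it suffices to prove the estimates for $u_\perp$ in $L^2$.

**Part (a).** We use a weighted form of Kato's inequality. Translate so that $\Omega\subset\{0<x_1<\ell\}$. Choose a constant $b\ge1+\sup_{t\ge1/2}\|\nabla V\|_\infty$, and put $\psi=2e^{b\ell}-e^{bx_1}$. Then $1\le\psi\le C$, and for $t\ge\frac12$,

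$$\Delta\psi-\nabla V\cdot\nabla\psi=-be^{bx_1}(b-\partial_1V)\le-1.$$

Let $F_\epsilon(w)=\sqrt{|w|^2+\epsilon^2}-\epsilon$, and test (9) with $\psi F_\epsilon'(w)$. The precession term vanishes because $F'_\epsilon(w)$ is parallel to $w$. Since $F''_\epsilon\ge0$ and $w\cdot F_\epsilon''(w)w\le\epsilon$,

$$-\sum_i(\partial_iw+w\,\partial_iV)\cdot F_\epsilon''(w)\partial_iw\le\tfrac\epsilon4|\nabla V|^2.$$

The remaining terms are $D_\perp\int\big(F_\epsilon(w)\Delta\psi-w\cdot F_\epsilon'(w)\,\nabla V\cdot\nabla\psi\big)$. Letting $\epsilon\to0$ gives, in the sense of distributions,

$$\frac d{dt}\int\psi|w|\le-D_\perp\int|w|.$$

Thus $\|w(t)\|_1\le Ce^{-ct}\|w(0)\|_2$. By Nash's inequality, (10) implies

$$\frac d{dt}\|w\|_2^2+\|w\|_2^2\le C\|w\|_1^2.$$

This gives exponential decay of $w$ in $L^2$ and proves (a).

**Part (b).** Every solution of (2) gives a time-independent solution of (4). Hence (6) implies uniqueness for (2).

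The differences $v_\pm=n_\pm-n_\infty/2$ satisfy

$$\partial_tv_\pm=D_\pm\Delta v_\pm\mp\frac{v_+-v_-}{2\tau}+D_\pm\operatorname{div}\big(v_\pm\nabla V+\tfrac12n_\infty\nabla W\big).$$

For $t\ge\frac12$, the last term has $L^2$ norm at most $C\|(v_+,v_-)\|_{H^1}$. Lemma 6, estimate (6) and elliptic regularity give the first estimate in (b).

Now put

$$\mathcal P=\int e^{V_\infty}|w|^2,\qquad\mathcal Q=\int e^{-V_\infty}|\nabla(e^{V_\infty}w)|^2\ge\Lambda\mathcal P.$$

Testing (9) with $e^{V_\infty}w$ gives

$$\tfrac12\mathcal P'\le-D_\perp\mathcal Q+D_\perp\|\nabla W\|_\infty\sqrt{\mathcal P\mathcal Q}\le-D_\perp\big(1-\Lambda^{-1/2}\|\nabla W\|_\infty\big)\mathcal Q.$$

We have $c\le\Lambda\le C$, and $\|\nabla W\|_\infty\le Ce^{-\kappa t}$ for $t\ge1$. So after a time $t_1$ independent of the solution,

$$\mathcal P'\le(-2D_\perp\Lambda+Ce^{-\kappa t})\mathcal P.$$

Integrating, and using (10) on $[0,t_1]$, gives the second estimate.

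For optimality, let $\zeta$ be a minimizer in the definition of $\Lambda$. Let $\xi'=2\gamma\,\xi\times\mu$ with $0\neq\xi(0)\perp\mu$. Then

$$n_\pm=\tfrac12n_\infty,\qquad u_\perp=e^{-(1/\tau+D_\perp\Lambda)t}e^{-V_\infty}\zeta\,\xi(t)$$

is an exact solution. ∎

## 5. Proof of Theorem 2

For variable $\mu$ the system does not decouple, and we have no sign information on $u_0$. We use a quadratic energy that requires neither.

### 5.1 Local stability

Define

$$z[v]=\frac v{n_\infty}+W[v]e_0,\qquad E(v)=\frac12\int v\cdot z[v]=\frac12\int\frac{|v|^2}{n_\infty}+\frac{\lambda^2}2\|\nabla W[v]\|_2^2.$$

Then $\sqrt E$ is a Hilbert norm equivalent to the $L^2$ norm. Consequently $\|v\|_2\le C\|z\|_2$. Since $v=n_\infty(z-We_0)$, it follows that

$$\|v\|_{H^1}\le C\|\nabla z[v]\|_2\qquad(v\in H^1_0).\tag{11}$$

Direct computation gives

$$\nabla u+u\nabla V=n_\infty\nabla z+v\nabla W+(e_0+v/n_\infty)j,\qquad Bu\cdot z=-\frac{|\vec u|^2}{\tau n_\infty}.\tag{12}$$

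Testing (1) with $z$ therefore yields

$$E'+c\|\nabla z\|_2^2+\frac c\tau\|\vec u\|_2^2\le C\big(\|v\nabla W\|_2+\|j\|_2+\|j\|_3\|v\|_6\big)\|\nabla z\|_2.$$

Here $\|v\nabla W\|_2\le\|v\|_3\|\nabla W\|_6\le C\|v\|_2^{1/2}\|\nabla z\|_2^{1/2}\|v_0\|_2$. For small $\beta$, Young's inequality with (3) and (11) gives

$$E'+c_1E+c\|v\|_{H^1}^2+\frac c\tau\|\vec u\|_2^2\le C_1\|v_0\|_2^4E+C_1\beta.\tag{13}$$

Let $\bar v=v^1-v^2$ be the difference of two solutions. By (12), their fluxes differ by

$$n_\infty\nabla z[\bar v]+\bar v\nabla W[v^1]+v^2\nabla W[\bar v]+\bar vj/n_\infty.$$

The last three terms have $L^2$ norm at most $C(\|v^1\|_2+\|v^2\|_2+\beta^{1/3})\|\bar v\|_6$. Hence

$$E(\bar v)'\le-\Big(c-C\big(\|v^1\|_2+\|v^2\|_2+\beta^{1/3}\big)\Big)\|\nabla z[\bar v]\|_2^2.\tag{14}$$

Choose $\vartheta>0$, and then $\delta_1\le\delta$, so small that for $\beta\le\delta_1$ inequality (13) holds and:

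- $C_1\|v_0\|_2^4\le c_1/2$ whenever $E(v)\le2\vartheta$;
- the coefficient in (14) is at least $c/2$ whenever $E(v^1),E(v^2)\le\vartheta$;
- $2e^{C_1}C_1\delta_1/c_1<\vartheta$.

As long as $E\le2\vartheta$, we have $E'\le-\frac{c_1}2E+C_1\beta$. Thus solutions starting in $\mathcal B=\{E\le\vartheta\}$ stay in $\mathcal B$, and they are global by Lemma 5.

By (11) and (14), the time-$t$ maps contract $\mathcal B$ in the norm $\sqrt E$ by a factor $e^{-\kappa_1t}$. They commute, so they share a unique fixed point $v_s$. It is a stationary solution, and $E(v_s)\le2C_1\beta/c_1$. Setting $u_s=n_\infty e_0+v_s$ proves the first assertion and (i).

This argument used only $L^{-1}\le A\le L$. So (i) also holds for measurable $D(x)$ and $p(x)$, as in multilayer devices.

### 5.2 Large data

Fix $R$, and put $\Phi(s,t)=\int_s^t\|u_0-n_\infty\|_2^4\,dt'$. By (13),

$$E(t)\le e^{C_1\Phi(s,t)}\big(e^{-c_1(t-s)}E(s)+C_1\beta/c_1\big).\tag{15}$$

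It therefore suffices to control the charge density.

By Proposition 7, there are $K$ and $T_1$ with the following property. Every solution of (4) with $n_\pm(0)\ge0$ and $\|n(0)\|_2\le R$ satisfies, with $u_0=n_++n_-$ and as long as it is defined,

$$\Phi(0,t)\le K,\qquad\Phi(T_1,t)\le\tfrac12\quad(t\ge T_1\text{ in the second inequality}).\tag{16}$$

For solutions of (1) with $\|u^0\|_2\le R$, estimate (15) gives a bound $E(t)\le E_R$ as long as $\Phi(0,t)\le K+1$. Fix $T>T_1$ with

$$e^{C_1}e^{-c_1(T-T_1)}E_R\le\vartheta/2.$$

**Claim.** *In each of the cases (a)–(d), if $\varepsilon$ is small enough, the solution exists on $[0,T]$ and satisfies $\Phi(0,T)\le K+1$ and $\Phi(T_1,T)\le1$.*

Given the claim, (15) shows that $E\le E_R$ on $[0,T]$ and $E(T)\le\vartheta$. Section 5.1 then proves (ii).

*Proof of the claim.* Suppose it fails for solutions $u^m$ with parameters $\mu_m,\tau_m,\gamma_m,p_m$ that satisfy one fixed case with $\varepsilon=1/m$. We pass to subsequences freely.

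**Compactness.** Let $t_m$ be the supremum of the times $t\le T$ such that $u^m$ exists on $[0,t]$ and $\Phi_m(0,t)\le K+1$. We may assume $t_m\to t_*$.

Since $E\le E_R$ before $t_m$, Lemma 5 extends $u^m$ beyond $t_m$ by a fixed time. So for some $T'>t_*$ and all large $m$, the $v^m$ are defined and bounded in $Y_{T'}$. By (13),

$$\int_0^{T'}\|\vec u^{\,m}\|_2^2\,dt\le C_R\tau_m.\tag{17}$$

We may assume that $u^m\rightharpoonup u$ in $L^2H^1\cap L^4L^3$, and that $u^m(0)$ converges weakly in $L^2$.

The equation for $u^m_0$ does not contain $B$. Hence $\partial_tu_0^m$ is bounded in $L^2H^{-1}$. The Aubin–Lions lemma and the $L^\infty L^2$ bound give

$$u_0^m\to u_0\ \text{ in }L^4L^2,\qquad\nabla V^m\to\nabla V\ \text{ in }L^4L^6.$$

In every case we may assume that $A_m\to A$ boundedly almost everywhere. Therefore

$$A_m(\nabla u^m+u^m\nabla V^m)\rightharpoonup A(\nabla u+u\nabla V)\quad\text{in }L^2L^2.$$

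**Identification of the limit.** We show that $u_0=n_++n_-$ for a solution of some system (4).

*Suppose $\tau_m\to0$ or $p_m\to0$.* This includes cases (a) and (d). The zeroth component of the limiting flux is

$$\frac D{1-p^2}\Big(\nabla u_0+u_0\nabla V-p\,\mu\cdot(\nabla\vec u+\vec u\,\nabla V)\Big).$$

The last term vanishes, because either $\vec u=0$ by (17), or $p=0$. So the pair $(u_0/2,u_0/2)$ solves (4) with $d_\pm=D/(1-p^2)\in[L^{-1},L]$ and $k=0$.

In the remaining situations we may assume that $\tau_m\to\tau\in(0,\infty]$.

*Case (c).* We may assume that $\gamma_m$ converges and that $\mu_m$ converges to a constant. The limit solves (1) with constant magnetization, so its components $n_\pm$ solve (4).

*Case (b).* Divide the equation for $\vec u^{\,m}$ by $\gamma_m$ and pass to the limit. This gives $\vec u\times\mu=0$, that is, $u=n_+e_++n_-e_-$. Since $\partial_i\mu\perp\mu$,

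$$A(\nabla u+u\nabla V)=\sum_\pm D_\pm e_\pm(\nabla n_\pm+n_\pm\nabla V)+D_\perp(n_+-n_-)(0,\nabla\mu).$$

Test the equation for $u^m$ with $\frac12\zeta e_\pm$, where $\zeta$ is a scalar test function. This is allowed because $\mu$ is Lipschitz, and it eliminates the precession term exactly. In the limit we obtain (4) with

$$d_\pm=D_\pm,\qquad k(x)=\frac1{2\tau}+\frac{D_\perp}2|\nabla\mu(x)|^2 .$$

In all cases the limiting equations give $\partial_tn_\pm\in L^2H^{-1}$. Test functions that do not vanish at $t=0$ identify $n_\pm(0)$ as the weak limit of $u_0^m(0)/2$ or of $n^m_\pm(0)$, respectively. Hence $n_\pm(0)\ge0$ and $\|n(0)\|_2\le R$.

**Conclusion.** The limit satisfies (16). By the strong convergence of $u^m_0$, we have $\Phi_m(0,T')<K+1$ for large $m$. Since $T'>t_m$, this forces $t_m=T$. Likewise $\Phi_m(T_1,T)\le1$ for large $m$. This contradicts the choice of $u^m$. ∎

## 6. Proof of Theorem 3

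The construction imitates an electronic flip-flop. Each of two reservoirs is fed through a channel that passes close to the other reservoir. Charge in one reservoir then obstructs the supply of the other. We build this circuit in a plane and confine the electrons to that plane by a convex potential, which also makes the doping positive.

A dilation changes only $\lambda$, so we take $\Omega=\{|x|<5\}$. Let $\omega=\Omega\cap\{x_3=0\}$, viewed as a disc in $\mathbb R^2$. In this section, constants may depend on objects already fixed.

Let $T$ be a compact linear operator with $I-T$ invertible. Put $\operatorname{ind}T=(-1)^m$, where $m$ is the total algebraic multiplicity of the real eigenvalues of $T$ larger than $1$. We use the following standard facts (see [3] for the degree).

- $\operatorname{ind}T$ is the Leray–Schauder degree of $I-T$ at $0$. It is locally constant in operator norm, and multiplicative under composition of the operators $I-T$.
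- $\operatorname{ind}(ST)=\operatorname{ind}(TS)$ if $S,T$ are bounded and one is compact, since the nonzero eigenvalues and their multiplicities agree.
- If $T=\sum_jf_j\varphi_j(\cdot)$ has finite rank, then $\operatorname{ind}T=\operatorname{sign}\det(\delta_{ij}-\varphi_i(f_j))$.

Let $U$ be $\Omega$ or $\omega$. Let $a$ be bounded above and below by positive constants on $U$, and let $\rho\in H^1\cap L^\infty$ solve $\operatorname{div}(a\nabla\rho)=0$. The *response operator* of $(a,\rho)$ is

$$\mathcal RW=a(r-\rho W),\qquad\text{where }r\in H^1_0(U),\quad\operatorname{div}(a\nabla r)=\operatorname{div}(aW\nabla\rho).\tag{18}$$

It is bounded from $C(\overline U)$ to $L^3(U)$. If $\nabla\rho$ is bounded, it is also bounded on $L^2(U)$ and on $L^3(U)$.

### Step 1. Reduction to an index computation

It suffices to find $a,\rho\in C^\infty(\overline\Omega)$ with

$$a>0,\quad1\le\rho\le13,\quad\operatorname{div}(a\nabla\rho)=0,\quad\Delta\log a\le0,\quad\operatorname{ind}(\mathcal RG)=-1\text{ on }L^2(\Omega).\tag{19}$$

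To see this, for $W\in C(\overline\Omega)$ let $\rho_W$ solve $\operatorname{div}(ae^{-W}\nabla\rho_W)=0$ with $\rho_W=\rho$ on $\partial\Omega$. Put

$$F(W)=ae^{-W}\rho_W-a\rho.$$

The map $F:C(\overline\Omega)\to L^2$ is $C^1$ and bounded on bounded sets, with $F(0)=0$ and $F'(0)=\mathcal R$. The operator $G:L^2\to C(\overline\Omega)$ is compact.

Suppose $W=sGF(W)$ with $s\in[0,1]$. From $F(W)\ge-a\rho$ we get $W\ge-C$. Then $F(W)\le13ae^{C}$, so $W$ is also bounded above. Hence $I-GF$ has degree $1$ on a large ball. Its local degree at $0$ is $\operatorname{ind}(G\mathcal R)=-1$. So there is $W\ne0$ with $W=GF(W)$, and $W$ is smooth by elliptic bootstrapping.

Set

$$(n_1,V_1)=(\lambda^2a\rho,\,-\log a),\qquad(n_2,V_2)=(\lambda^2ae^{-W}\rho_W,\,V_1+W),\qquad g=n_1+\lambda^2\Delta V_1.$$

Then $g>0$, and both pairs solve (2) with $(n_D,V_D)=(n_1,V_1)$. The bias is $\operatorname{osc}_{\partial\Omega}\log\rho\le\log13$.

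### Step 2. An ideal circuit of index $-1$

For $0<\eta<\frac12$, define the following subsets of $\overline\omega$:

$$Q_1=[2,3]\times[-1,1],\qquad S_1=\{x\in\overline\omega:1+\eta\le x_2\le1+2\eta\},$$
$$I_1=S_1\cap\{-3\le x_1\le-2\},\qquad O_1=S_1\cap\{2\le x_1\le3\},$$
$$\Gamma_1=S_1\cup Q_1\cup\big([1,2]\times[-1,1+\eta]\big).$$

Let $Q_2,I_2,O_2,\Gamma_2$ be their images under $x\mapsto-x$, and let $Q=Q_1\cup Q_2$. The sets $\Gamma_1$ and $\Gamma_2$ are disjoint closures of Lipschitz domains.

Removing $I_1$ and $O_1$ from $\Gamma_1$ leaves three pieces: a *source* $\{x_1<-3\}$, a *drain* $\{x_1>3\}$, and a *middle piece* containing $Q_1$. The same holds for $\Gamma_2$ by reflection. The outlet $O_i$ runs at distance $\eta$ along an edge of $Q_i$. The inlet $I_i$ runs at distance $\eta$ along an edge of the other reservoir.

Writing $\langle\cdot\rangle$ for mean values, put

$$\ell_i(W)=\tfrac9{16}\big(\langle W\rangle_{O_i}-\langle W\rangle_{I_i}\big),\qquad\mathcal R_0W=\sum_{i=1}^2\mathbf 1_{Q_i}\big(\ell_i(W)-W\big).$$

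The trace $\operatorname{Tr}:H^1_0(\Omega)\to L^3(\omega)$ is compact. For $f\in L^3(\omega)$, define $\mathcal Gf\in H_0^1(\Omega)$ by

$$\int_\Omega\nabla\mathcal Gf\cdot\nabla Z=\int_\omega f\operatorname{Tr}Z\qquad(Z\in H^1_0(\Omega)),$$

and let $G_0=\operatorname{Tr}\mathcal G$. The kernel of $G_0$ is the Green function of the ball. It is continuous off the diagonal and bounded by $1/(4\pi|x-y|)$. So $G_0:L^3(\omega)\to C(\overline\omega)$ is compact. Also $\int_\omega fG_0f\ge0$.

We claim that, for suitable $\eta$ and $s>0$,

$$\operatorname{ind}(s\mathcal R_0G_0)=-1\quad\text{on }L^3(\omega).\tag{20}$$

Let $h_j$ minimize $\int_\Omega|\nabla Z|^2$ among the $Z\in H^1_0(\Omega)$ whose trace equals $\delta_{ij}$ on $Q_i$ for $i=1,2$. It does not depend on $\eta$. Integrate $\nabla h_j$ along the semicircles joining $(x_1,1-t,0)$ to $(x_1,1+t,0)$ in the planes $x_1=\text{const}$. The Cauchy–Schwarz inequality gives

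$$\int_0^1\!\!\int_2^3|h_j(x_1,1+t,0)-\delta_{1j}|^2\,dx_1\frac{dt}t\le\pi\int_\Omega|\nabla h_j|^2<\infty.$$

The part of this integral over $\eta<t<2\eta$ tends to zero with $\eta$. Hence $\langle h_j\rangle_{O_1}\to\delta_{1j}$. The same argument at the other three edges gives $\langle h_j\rangle_{O_i}\to\delta_{ij}$ and $\langle h_j\rangle_{I_i}\to1-\delta_{ij}$. Therefore

$$\det\big(\delta_{ij}-\ell_i(h_j)\big)\to\big(\tfrac7{16}\big)^2-\big(\tfrac9{16}\big)^2=-\tfrac18.$$

Fix $\eta$ for which this determinant is negative.

The operator $P_s=I+s\mathbf 1_QG_0$ is injective for every $s\ge0$. Indeed, $P_sf=0$ forces $f$ to vanish outside $Q$, and then $\|f\|_2^2+s\int fG_0f=0$. So $P_s$ is invertible, and it has degree $1$ by homotopy in $s$.

Put $W_j^s=s\mathcal GP_s^{-1}\mathbf 1_{Q_j}$. The factorization

$$I-s\mathcal R_0G_0=P_s\Big(I-s\sum_j(P_s^{-1}\mathbf 1_{Q_j})\,\ell_j(G_0\,\cdot)\Big)$$

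shows that (20) holds whenever $\det(\delta_{ij}-\ell_i(W^s_j))<0$.

The function $W_j^s$ satisfies $W_j^s=s\mathcal G(\mathbf 1_{Q_j}-\mathbf 1_Q\operatorname{Tr}W^s_j)$. It therefore minimizes

$$\int_\Omega|\nabla Z|^2+s\int_Q(\operatorname{Tr}Z-\mathbf 1_{Q_j})^2 .$$

The minimum is at most $\int|\nabla h_j|^2$. Every weak limit point as $s\to\infty$ thus satisfies the constraint defining $h_j$ and has no larger energy. So $W_j^s\rightharpoonup h_j$ in $H_0^1(\Omega)$, and (20) holds for large $s$. Fix such an $s$.

### Step 3. Realization by a smooth planar conductivity

On $\omega$, define

$$a_\epsilon=\begin{cases}\epsilon^{-2}&\text{on }Q,\\1&\text{on }I_1\cup I_2,\\3&\text{on }O_1\cup O_2,\\\epsilon^{-1}&\text{on the rest of }\Gamma_1\cup\Gamma_2,\\\epsilon&\text{elsewhere.}\end{cases}$$

Choose a Lipschitz function $\rho_0:\mathbb R^2\to[1,13]$ that equals $13$ on the sources, $4$ on the middle pieces and $1$ on the drains, and is affine in $x_1$ on each $I_i$ and $O_i$. Then $a_\epsilon\nabla\rho_0=(-9,0)$ on $I_1\cup O_1$, and $a_\epsilon\nabla\rho_0=(9,0)$ on $I_2\cup O_2$.

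Let $\rho_\epsilon$ solve $\operatorname{div}(a_\epsilon\nabla\rho_\epsilon)=0$ with $\rho_\epsilon=\rho_0$ on $\partial\omega$. Let $\mathcal R_\epsilon$ be the response operator of $(a_\epsilon,\rho_\epsilon)$. We claim that, as $\epsilon\to0$,

$$\tfrac14\epsilon^2\mathcal R_\epsilon W\to\mathcal R_0W\quad\text{in }L^3(\omega),\qquad\text{for every }W\in C(\overline\omega).\tag{21}$$

Write $\|X\|_\epsilon^2=\int_\omega a_\epsilon|X|^2$. Suppose $\varphi_\epsilon\in H^1_0(\omega)$ and $\|\nabla\varphi_\epsilon\|_\epsilon\le C$. Each $\Gamma_i$ meets $\partial\omega$ in two arcs, so Poincaré's inequality applies on $\Gamma_i$. A subsequence therefore converges weakly in $H^1$ and strongly in $L^3$ on each $\Gamma_i$. The limit $\varphi$ vanishes on the source and the drain, and it equals a constant $\varphi^{(i)}$ on the middle piece. In particular,

$$\int_{I_1}\partial_1\varphi=\eta\varphi^{(1)}=-\int_{O_1}\partial_1\varphi,\tag{22}$$

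with the reflected identity on $\Gamma_2$.

First take $\varphi_\epsilon=\rho_\epsilon-\rho_0$. We have $\|\nabla\varphi_\epsilon\|_\epsilon\le\|\nabla\rho_0\|_\epsilon\le C$. By (22),

$$\|\nabla\varphi_\epsilon\|^2_\epsilon=-\int_\omega a_\epsilon\nabla\rho_0\cdot\nabla\varphi_\epsilon=9\int_{I_1\cup O_1}\partial_1\varphi_\epsilon-9\int_{I_2\cup O_2}\partial_1\varphi_\epsilon+O(\sqrt\epsilon)\to0.$$

So $\rho_\epsilon\to\rho_0$ strongly in $H^1$ on each $\Gamma_i$.

Next take $\varphi_\epsilon=r_\epsilon$, the function in (18). It satisfies $\|\nabla r_\epsilon\|_\epsilon\le C\|W\|_\infty$. Choose a Lipschitz function $\zeta\in H_0^1(\omega)$ that equals $1$ on the middle piece of $\Gamma_1$, is affine in $x_1$ on $I_1$ and $O_1$, and vanishes on the rest of $\Gamma_1\cup\Gamma_2$.

Test (18) with $\zeta$. The region outside $\Gamma_1\cup\Gamma_2$ contributes $O(\sqrt\epsilon)$ to each side. In the limit, (22) gives

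$$(1+3)\,\eta\,r^{(1)}=9\eta\big(\langle W\rangle_{O_1}-\langle W\rangle_{I_1}\big).$$

Thus $r^{(1)}=4\ell_1(W)$, and likewise $r^{(2)}=4\ell_2(W)$. Since $\rho_0=4$ on $Q$, this proves (21) on $Q$.

On the rest of $\Gamma_1\cup\Gamma_2$, the $L^3$ norm of $\epsilon^2\mathcal R_\epsilon W$ is $O(\epsilon)$. Elsewhere it is $O(\epsilon^{5/2})$, because $\|r_\epsilon\|_{H^1(\omega)}\le C\epsilon^{-1/2}$. This proves (21).

Since $G_0$ is compact, (21) implies $\frac14s\epsilon^2\mathcal R_\epsilon G_0\to s\mathcal R_0G_0$ in operator norm. Fix a small $\epsilon$, and multiply $a_\epsilon$ by the constant $s\epsilon^2/4$. This leaves $\rho_\epsilon$ and $r_\epsilon$ unchanged. By (20), the resulting pair satisfies $\operatorname{ind}(\mathcal RG_0)=-1$.

Now approximate this conductivity almost everywhere by smooth functions with the same positive upper and lower bounds, and mollify $\rho_0$. The energy estimate shows that the corresponding $\rho$ converge in $H^1(\omega)$, and so do the $r$ for each $W\in C(\overline\omega)$. The operators $\mathcal RG_0$ therefore again converge in norm. We obtain $a,\rho\in C^\infty(\overline\omega)$ with

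$$a>0,\qquad1\le\rho\le13,\qquad\operatorname{div}(a\nabla\rho)=0,\qquad\operatorname{ind}(\mathcal RG_0)=-1.\tag{23}$$

Equivalently, the operator $T=\mathcal G\mathcal R\operatorname{Tr}$ on $H_0^1(\Omega)$ has index $-1$.

### Step 4. Passage to three dimensions

Regard functions on $\omega$ as functions on $\omega\times\mathbb R$ that do not depend on $x_3$. Extend elements of $H^1_0(\Omega)$ by zero. For $b>0$, put

$$\chi_b(x_3)=\sqrt{b/\pi}\,e^{-bx_3^2},\qquad a_b=a\chi_b.$$

Then $\operatorname{div}(a_b\nabla\rho)=0$ in $\Omega$, and $\Delta\log a_b=\Delta\log a-2b\le0$ for large $b$.

Let $\mathcal R^b$ be the response operator of $(a_b,\rho)$ on $\Omega$. It remains to show that $G\mathcal R^b\to T$ in operator norm on $H_0^1(\Omega)$. Then $\operatorname{ind}(\mathcal R^bG)=\operatorname{ind}(G\mathcal R^b)=-1$ for large $b$, and $(a_b,\rho)$ satisfies (19).

Write $|X|_b^2=\int_{\omega\times\mathbb R}\chi_b|X|^2$, and let $\|\nabla W\|_2\le1$. Integration in $x_3$ gives

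$$|W-\operatorname{Tr}W|_b^2\le\|\partial_3W\|_2^2\int|x_3|\chi_b\,dx_3\le b^{-1/2}.\tag{24}$$

Let $r_b\in H^1_0(\Omega)$ be the function in (18) for $(a_b,\rho,W)$. Let $r\in H^1_0(\omega)$ be the one for $(a,\rho,\operatorname{Tr}W)$. Almost every horizontal slice of a function $\varphi\in H^1_0(\Omega)$ lies in $H^1_0(\omega)$. Subtracting the two weak formulations therefore gives

$$\int a_b\nabla(r_b-r)\cdot\nabla\varphi=\int a_b(W-\operatorname{Tr}W)\nabla\rho\cdot\nabla\varphi.$$

Taking $\varphi=r_b-\tilde r$ with $\tilde r\in H^1_0(\Omega)$, we obtain

$$|\nabla(r_b-r)|_b\le Cb^{-1/4}+C\inf_{\tilde r\in H_0^1(\Omega)}|\nabla(r-\tilde r)|_b.\tag{25}$$

For a fixed $r\in C_c^\infty(\omega)$, the infimum tends to zero as $b\to\infty$. To see this, take $\tilde r=r\,\zeta(x_3)$, where the cutoff $\zeta$ equals $1$ near $0$ and has small support. The infimum is also $1$-Lipschitz in $r$ for the norm $\|\nabla r\|_{L^2(\omega)}$. Hence it tends to zero uniformly on compact subsets of $H_0^1(\omega)$.

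Since the trace is compact, the functions $r$ arising from $\|\nabla W\|_2\le1$ lie in such a subset. By (25) and Poincaré's inequality on each slice, $|r_b-r|_b\to0$ uniformly in $W$.

Combining this with (24), applied to both $W$ and $Z$, we conclude that

$$\int_\Omega\nabla(G\mathcal R^bW)\cdot\nabla Z=\int a\chi_b(r_b-\rho W)Z\ \longrightarrow\ \int_\omega a(r-\rho\operatorname{Tr}W)\operatorname{Tr}Z=\int_\Omega\nabla(TW)\cdot\nabla Z,$$

uniformly for $W$ and $Z$ in the unit ball of $H^1_0(\Omega)$. This is the required norm convergence, and Theorem 3 follows. ∎

## References

1. F. Alabau, On the existence of multiple steady-state solutions in the theory of electrodiffusion, Parts I and II. *Trans. Amer. Math. Soc.* 350 (1998), 4709–4756.
2. P. Constantin, M. Ignatova, F.-N. Lee, Existence and stability of nonequilibrium steady states of Nernst–Planck–Navier–Stokes systems. arXiv:2205.11553.
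3. K. Deimling, *Nonlinear Functional Analysis*. Springer, 1985, Chapter 2.
4. H. Gajewski, K. Gröger, Semiconductor equations for variable mobilities based on Boltzmann statistics or Fermi–Dirac statistics. *Math. Nachr.* 140 (1989), 7–36.
5. P. Holzinger, A. Jüngel, Large-time asymptotics for a matrix spin drift-diffusion model. arXiv:1908.10096.
6. A. Jüngel, C. Negulescu, P. Shpartko, Bounded weak solutions to a matrix drift-diffusion model for spin-coherent electron transport in semiconductors. *Math. Models Methods Appl. Sci.* 25 (2015), 929–958.
7. A. Jüngel, T. T. Nguyen, Time-uniform bounds and long-time asymptotics for a three-species drift-diffusion model for memristors. arXiv:2611.32411.
8. F.-N. Lee, Stability of weak electrokinetic flow. arXiv:2501.04152.
9. M. S. Mock, An example of nonuniqueness of stationary solutions in semiconductor device models. *COMPEL* 1 (1982), 165–174.
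10. S. Possanner, C. Negulescu, Diffusion limit of a generalized matrix Boltzmann equation for spin-polarized transport. *Kinet. Relat. Models* 4 (2011), 1159–1191.
11. N. Zamponi, Analysis of a drift-diffusion model with velocity saturation for spin-polarized transport in semiconductors. *J. Math. Anal. Appl.* 420 (2014), 1167–1181.
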